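\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Cutoff for the Position-Cyclic-to-Random shuffle\\
and other semi-random insertion shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a semi-random insertion shuffle, a schedule names a position at each step,
and the card found there is moved to a uniformly random place in the deck.
Morris, Ning and Peres noted that the cyclic schedule needs order $n\log n$
steps. We prove that it has cutoff at $\frac{3}{3+\log 2}\,n\log n$, so it is
slower than random updates. We also prove that every smooth periodic rule for
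choosing the position has cutoff, at $\frac{3}{3+\beta}\,n\log n$ with an
explicit $\beta\in[0,1]$, and that every schedule mixes in $L^2$ within
$(1+o(1))\,n\log n$ steps.
\end{abstract}
Key words: Markov chain, mixing time, cutoff, systematic scan.

\section{Introduction}

A Markov chain that updates one location at a time needs a rule for choosing
the location. The choice may be uniform, it may be biased, or it may follow a
systematic scan, and one would like to know how the rule affects the mixing
time (see \cite{DR,MNP}). Often the order of magnitude is the same for all
natural rules, and then they can be compared only by finding sharp constants.
For adjacent transpositions, for example, Nam and Nestoridi \cite{NN} showed
that scanning saves a factor of two.

We consider this question for shuffles in which the chosen card is removed and
reinserted uniformly at random. Sharp results are classical for two rules.
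The Top-to-Random shuffle has cutoff at $n\log n$, by Aldous and Diaconis
\cite{AD}. The Random-to-Random shuffle has cutoff at $\frac34n\log n$, as
conjectured by Diaconis \cite{D}. The lower bound is due to Subag \cite{S} and
the upper bound to Bernstein and Nestoridi \cite{BN}, who used the
diagonalization of Dieker and Saliola \cite{DiS}. Pinsky \cite{P} proposed
scanning the cards by label, and Morris, Ning and Peres \cite{MNP} proved that
this takes order $n\log n$ steps. They also discussed the scan by position,
called Position-Cyclic-to-Random. For that shuffle a lower bound of order
$n\log n$ was observed by Pinsky (see \cite{MNP}), and an upper bound of the
same order follows from the singular value method of Saloff-Coste and
Z\'u\~niga \cite{SZ}. Together with \cite{BN}, the method gives
$\frac32n\log n$. It cannot tell schedules apart, since the singular values of
a step do not depend on the chosen position.

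In this paper we prove cutoff for the scan by position and for every smooth
periodic rule for choosing the position. (The scan by label is not treated
here.) A single formula covers all these cases, and it has the following
heuristic explanation. After $\tau n$ steps about $k=ne^{-\tau}$ cards have
never been selected, whatever the schedule. Suppose that a card in the best
hiding place escapes selection with probability $e^{-\beta\tau}$. Then the
unselected cards come from a stretch of about $D=ne^{-(1-\beta)\tau}$ initial
positions, and the final position of such a card determines its initial
position to within $\sqrt D$. In the graph of the permutation these cards lie
in a band that would otherwise contain $\sqrt D\pm D^{1/4}$ points. So they
are visible until $k\approx D^{1/4}$, that is, until
\[
\tau=\frac{3}{3+\beta}\,\log n .
\]
The cyclic scan skips every second card near the start of the deck, which gives
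$\beta=\log2$.

For the lower bound we follow barriers, as in \cite{MNP} but backwards in time,
and we count points in a band, as in \cite{S}. The main difficulty, for both
bounds, is to show that the selected cards carry almost no information. A
reinserted card has a uniform position, but it also shifts other cards and so
affects which of them are selected later. Our main tool is an identity
(Lemma \ref{identity}) showing that this effect is much smaller than the
smoothing caused by the other insertions. For the upper bound we combine a
weighted form of this estimate with an inequality of Nash type (cf.\
\cite{DSC}). The eigenvalues of \cite{DiS} are not used.

\section{Statement of main results}

Positions are numbered $1,\dots,n$ from left to right. A \emph{schedule} is,
for each $n$, a sequence $r_1,r_2,\dots$ of independent random variables with
values in $[n]=\{1,\dots,n\}$. Deterministic sequences are allowed. At step $t$
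the card in position $r_t$ is \emph{selected}: it is removed and reinserted in
position $u_t$, where the $u_t$ are uniform on $[n]$ and independent of each
other and of the schedule. A \emph{round} is $n$ steps.

Let $\sigma_T(j)$ be the position at time $T$ of the card that started in
position $j$. Let $d(T)$ be the total variation distance between the law of
$\sigma_T$ and the uniform distribution. Let $\mu_T$ be the conditional law of
$\sigma_T$ given the schedule, and put
$\chi^2(T)=n!\sum_\sigma\mu_T(\sigma)^2-1$. Both $d$ and $\chi^2$ are
non-increasing, and $4d(T)^2\le\E\chi^2(T)$.

The \emph{cyclic} schedule is $r_t\equiv t \pmod n$. A schedule is
\emph{smooth periodic} if
\[
\P(r_t\le j)=H(t/n,\,j/n),\qquad H(s,x)=\int_0^xf(s,y)\,dy,
\]
where $f:\R\times[0,1]\to[0,\infty)$ is Lipschitz, has period $1$ in $s$, and
satisfies $H(s,1)=1$. For such $f$ consider the equation
\begin{equation}\label{ode}
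x'(s)=x(s)-H(s,x(s)),\qquad 0\le x\le1,
\end{equation}
and define
\begin{equation}\label{beta}
\beta(f)=\min\Bigl\{\int_0^1f(s,x(s))\,ds:\ x\text{ solves \eqref{ode} and }
x(1)=x(0)\Bigr\}.
\end{equation}
We have $0\le\beta(f)\le1$. Indeed, the map $x(0)\mapsto x(1)$ fixes $0$ and
$1$, and its derivative is $\exp(1-\int_0^1f(s,x(s))\,ds)$. If the derivative is
less than $1$ at $0$, then it is at least $1$ at the next fixed point.

In the first two theorems, either the schedule is cyclic and $\beta=\log2$, or
it is smooth periodic and $\beta=\beta(f)$.

\begin{theorem}\label{lower}
If $0<c<3/(3+\beta)$, then $d(\lfloor cn\log n\rfloor)\to1$ as $n\to\infty$.
\end{theorem}

\begin{theorem}\label{upper}
If $c>3/(3+\beta)$, then $\E\chi^2(\lfloor cn\log n\rfloor)\to0$, and hence
$d(\lfloor cn\log n\rfloor)\to0$.
\end{theorem}

The upper bound extends to schedules with no regularity. For $\beta\in[0,1]$,
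say that a schedule has \emph{selection rate at least $\beta$} if for each
$b<\beta$ there are $\alpha>0$ and an integer $L\ge1$ such that the following
holds for large $n$. For every $s\ge0$ and every set $B$ of at most $\alpha n$
positions,
\begin{equation}\label{rate}
\P(\text{no card that is in $B$ at time $s$ is selected in the next $Ln$ steps})
\le e^{-bL|B|}.
\end{equation}
Every schedule has selection rate at least $0$.

\begin{theorem}\label{general}
If a schedule has selection rate at least $\beta$ and $c>3/(3+\beta)$, then
$\E\chi^2(\lfloor cn\log n\rfloor)\to0$. In particular, this holds for every
schedule when $c>1$.
\end{theorem}

\noindent{\bf Remark.}
Theorems \ref{lower} and \ref{upper} give cutoff in total variation and in
$L^2$ at the same time, and this time is unchanged if the schedule is revealed.
For the Position-Cyclic-to-Random shuffle the constant is
$3/(3+\log2)=0.8123\ldots$, which exceeds $3/4$. To leading order, no smooth
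periodic rule is faster than uniform selection, and no schedule at all is slower
than Top-to-Random. We do not determine the cutoff window.

\medskip\noindent{\bf Remark.}
If $f$ does not depend on $s$, then
$\beta(f)=\min\{f(x):\int_0^xf=x\}$. The densities $f(x)=\beta+2(1-\beta)x$
show that every constant in $[\frac34,1]$ occurs. The case $f=1$ gives a new
proof of cutoff for the Random-to-Random shuffle, though not of the second-order
term found in \cite{S,BN}.

\medskip
Section \ref{seclower} contains the proof of Theorem \ref{lower}, and Section
\ref{secupper} those of Theorems \ref{upper} and \ref{general}. We assume
throughout that $n$ is large.

\section{Lower bound}\label{seclower}

Fix $0<c<3/(3+\beta)$. It is enough to show that $d(T)\to1$ for
$T=n\lceil c\log n\rceil$. In this section we write
\[
k=ne^{-T/n},\qquad D=ne^{-(1-\beta)T/n},\qquad
\Delta=\lceil\sqrt D\log^3n\rceil,\qquad m=\lfloor n/\log^2n\rfloor .
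\]
Note that $D\ge k\asymp n^{1-c}$, and that $k^4/D$ is at least a positive power
of $n$.

\subsection{The barrier}

Undoing step $t$ moves the card in position $u_t$ to position $r_t$. Place a
barrier just to the right of position $i$ at time $T$, and follow it backwards.
Its position $B_t=B_t(i)$ is defined by $B_T=i$ and
\[
B_t'=B_t-\1(u_t\le B_t),\qquad B_{t-1}=B_t'+\1(r_t\le B_t').
\]
If the card that ends in position $i$ is never selected, then it started in
position $B_0(i)$. The next lemma predicts $B_0(i)$ up to a random shift that is
common to all $i$.

\begin{lemma}\label{barrier}
There are an interval $I$ of $m$ positions with $I\cup(I+m)\subset[n]$, and
deterministic numbers $\xi(i)$ with $\xi(i+m)-\xi(i)\ge3\Delta$ for $i\in I$,
such that the following holds with probability tending to $1$. For some integer
$a\in[-n,n]$,
\[
|B_0(i)-\xi(i)-a|\le\Delta\qquad\text{for all }i\in I\cup(I+m).
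\]
\end{lemma}

\begin{proof}
We use Freedman's inequality \cite{F} in the following form. Suppose a martingale
starts at $0$, has increments bounded by $b$, and has total conditional variance
at most $v$, where $v\ge b^2\log^2n$. Then it stays within $\sqrt v\log n$ of
$0$, except with probability at most $2\exp(-\frac14\log^2n)$. We apply this only
polynomially many times, so we may discard all the exceptional events.

\smallskip\emph{The cyclic schedule.}
Undo one round, starting with a barrier at $x\in[\log^3n,4m]$. The pointer $r_t$
runs through $n,n-1,\dots,1$. Until the first step with $r_t\le B_t'$, the
barrier is a pure death process: it decreases by one with probability $B_t/n$.
After $j$ such steps it is at $xe^{-j/n}+O(\sqrt x\log n)$. At the first step with
$r_t\le B'_t$ these two numbers have a common value $r\le x$, and so
\[
x=re^{1-r/n}+O(\sqrt x\log n).
\]
After that step the barrier is at $r+1$. In the remaining $r-1$ steps we always
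have $r_t\le B'_t$, so $n-B_t$ is a pure death process of the same kind.
The barrier therefore ends the round at
\[
n-(n-r)e^{-r/n}+O(\sqrt x\log n)=n\varphi(x/n)+O(\sqrt x\log n),
\]
where $\varphi$ is the analytic function defined near $0$ by
$\varphi(ye^{1-y})=1-(1-y)e^{-y}$. We have $\varphi(0)=0$, and
$\varphi'=(2/e)(1+O(\log^{-2}n))$ on $[0,5m/n]$.

Take $I=\{m+1,\dots,2m\}$, and let $\varphi^j$ be the $j$th iterate of $\varphi$.
For $m<i\le3m$ and $j\le T/n$ we have $n\varphi^j(i/n)\asymp m(2/e)^j$. Since
$2/e<\sqrt{2/e}$, induction on $j$ gives
\[
B_{T-jn}(i)=n\varphi^j(i/n)+O\bigl(\sqrt{m(2/e)^j}\,\log n\bigr).
\]
Take $\xi(i)=n\varphi^{T/n}(i/n)$ and $a=0$. Then
$\xi(i+m)-\xi(i)\asymp mD/n\gg\Delta$, as required.

\smallskip\emph{Smooth periodic schedules.}
Extend $f$ to a bounded Lipschitz function on $\R^2$. Let $x_*$ attain the
minimum in \eqref{beta}, and put
\[
\rho_t=\exp\int_{t/n}^{T/n}\bigl(f(s,x_*(s))-1\bigr)\,ds .
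\]
Then $n\rho_0=D$, and $\rho_s=O(\rho_t)$ for $s\le t$ because $\beta\le1$. By the
\emph{tube} at time $t$ we mean the set of points within $n/\log n$ of
$nx_*(t/n)$. Choose $I$ so that $I\cup(I+m)$ is within $3m$ of $nx_*(0)$. Let
$\xi_t(i)=nx(t/n)$, where $x$ solves \eqref{ode} with $x(T/n)=i/n$. The
derivative of $\xi_t(i)$ in $i$ is of order $\rho_t$ as long as the solution has
stayed in the tube. Hence these solutions stay within $O(m)$ of $nx_*(t/n)$, and
\begin{equation}\label{spread}
\xi_t(i)-\xi_t(i')\asymp(i-i')\rho_t .
\end{equation}

Let $\phi_t(y)=y+H(t/n,y/n)-y/n$. Given the steps already undone, $B_{t-1}$ has
mean $\phi_t(B_t)+O(1/n)$. Also $\xi_{t-1}=\phi_t(\xi_t)+O(1/n)$. The derivative
$\phi_t'$ has Lipschitz constant $O(n^{-2})$, and in the tube it equals
$(\rho_{t-1}/\rho_t)(1+O(\frac1{n\log n}))$. Suppose that $e_T=0$ and
$e_{t-1}=\phi'_t(y_t)e_t+\zeta_t$ with $y_t$ in the tube. Since $T=O(n\log n)$,
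Gronwall's inequality gives
\begin{equation}\label{gronwall}
|e_s|\le C\rho_s\max_{s'\ge s}\Bigl|\sum_{t>s'}\zeta_t/\rho_{t-1}\Bigr|.
\end{equation}

First take $e_t=B_t(i)-\xi_t(i)$, stopped if the barrier leaves the tube. Here
$\zeta_t$ is a bounded martingale difference plus $O(1/n)$. So
\eqref{gronwall} gives
\begin{equation}\label{rough}
|B_s(i)-\xi_s(i)|\le C\sqrt n\log^2n ,
\end{equation}
and in particular the stopping does not occur.

Next let $i_0=\min I$ and $\delta_t=\xi_t(i)-\xi_t(i_0)$. Take
$e_t=B_t(i)-B_t(i_0)-\delta_t$, stopped if \eqref{rough} fails or if
$|e_t|>n\rho_t$. The term $\phi_t'(y_t)e_t$ now comes from
$\phi_t(B_t(i))-\phi_t(B_t(i_0)+\delta_t)$. By \eqref{spread} and \eqref{rough},
the conditional mean of $\zeta_t$ is
\[
O\bigl(n^{-2}\delta_t\,|B_t(i_0)-\xi_t(i_0)|+n^{-1}\bigr)
=O(\rho_tn^{-1/2}+n^{-1}).
\]
The distance between the two barriers changes only when $u_t$ or $r_t$ falls
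between them or next to one of them. Thus $\zeta_t$ has conditional variance
$O(\rho_t)$. The martingale in \eqref{gronwall} therefore has increments
$O(1/\rho_s)$ and total conditional variance $O(n\log n/\rho_s)$. This gives
$|e_s|\le C\sqrt{n\rho_s}\log^2n$, so again the stopping does not occur.
Take $\xi=\xi_0$, and let $a$ be an integer nearest to $B_0(i_0)-\xi_0(i_0)$.
The lower bound on $\xi(i+m)-\xi(i)$ follows from \eqref{spread}.
\end{proof}

\subsection{Estimates for the selected cards}\label{words}

The results of this subsection hold for every schedule. Tag $\ell\le n/2$ cards
with the \emph{letters} $1,\dots,\ell$, and regard the other cards as identical
\emph{blanks}. A configuration is then a word $x$ of length $n$, and we write
$x_i$ for the position of letter $i$. Let $\Omega$ be the set of configurations,
and let $X_t$ be the configuration at time $t$. The norm $\|\cdot\|$ is the
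$L^2$ norm for counting measure.

A word of length $j$ has $j+1$ \emph{slots} where a card can be inserted. The
letters divide the slots into \emph{gaps}. A gap $\Gamma$ with $|\Gamma|$ slots
contains $|\Gamma|-1$ blanks. In sums, $u\in\Gamma$ ranges over its slots and
$b\in\Gamma$ over its blanks. We use two kinds of words of length $n-1$.
\begin{itemize}
\item A word $z$ contains all the letters. We write $z^u$ for $z$ with a blank
inserted in slot $u$.
\item A word $v$ contains all the letters but one, called $i$. We write $v^u$ for
$v$ with $i$ inserted in slot $u$, and $v_b$ for $v$ with the blank $b$ replaced
by $i$. Thus $v_b$ is of the first kind, and $v_b^u$ means $(v_b)^u$.
\end{itemize}
For $F:\Omega\to\R$ put
\[
\bar F(z)=\frac1n\sum_uF(z^u),\qquad R_iF(v)=\frac1n\sum_uF(v^u),\qquad
\cE(F)=\frac1n\sum_{z,u}\bigl(F(z^u)-\bar F(z)\bigr)^2 .
\]
Let $K_r$ be the transition operator of a step that selects position $r$. Then
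$K_rF(x)$ equals $\bar F(z)$ or $R_iF(v)$, according to whether deleting position
$r$ from $x$ leaves $z$ or $v$. Each configuration can be written as $z^u$ in
$n-\ell$ ways, so
\begin{equation}\label{split}
\|K_rF\|^2=\|\bar F\|^2+\sum_i\|R_iF\|^2,\qquad
\|\bar F\|^2=\Bigl(1-\frac\ell n\Bigr)\|F\|^2-\cE(F).
\end{equation}

Call $F$ \emph{harmonic in $i$} if it sums to zero over the positions of letter
$i$ whenever the positions of the other letters are fixed. Call it
\emph{harmonic} if this holds for all $i$. These properties are preserved by
$K_r$, which is an average of permutations of the positions. If
$x,x'\in\Omega$ together use $2\ell$ distinct positions, then
\[
F_{x,x'}(y)=\prod_{i=1}^\ell\bigl(\1(y_i=x_i)-\1(y_i=x_i')\bigr)
\]
is harmonic. For harmonic $F$, the term $R_iF$ would vanish if inserting a card
did not shift the others. The next lemma measures the error.

\begin{lemma}\label{identity}
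If $F$ is harmonic in $i$, then
\begin{equation}\label{key}
(n+1)R_iF(v)=\sum_\Gamma\frac1{|\Gamma|}\Bigl[\sum_{u\in\Gamma}F(v^u)
+\sum_{b\in\Gamma}\sum_{u\in\Gamma}\bigl(F(v_b^u)-\bar F(v_b)\bigr)\Bigr],
\end{equation}
where $\Gamma$ ranges over the $\ell$ gaps of $v$. If $F$ is harmonic in every
letter of a set $A$, then
\begin{equation}\label{small}
\sum_{i\in A}\|R_iF\|^2\le\frac\ell n\Bigl(\frac\ell n\|F\|^2+2\cE(F)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Insert a blank in slot $u$ of $v$, and sum $F$ over all ways of replacing a blank
of the resulting word by $i$. This gives $F(v^u)+\sum_bF(v_b^u)=0$. Averaging over
$u$, we get $R_iF(v)=-\sum_b\bar F(v_b)$. Hence
\[
(n+1)R_iF(v)=\sum_uF(v^u)-\sum_b\bar F(v_b).
\]
Now let $b$ and $u$ range over one gap $\Gamma$. If $u'$ is the $j$th slot of
$\Gamma$, then $v_b^u=v^{u'}$ for $j-1$ pairs with $u$ to the left of $b$, and for
$|\Gamma|-j$ pairs with $u$ to the right of $b$. Therefore
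$\sum_{b,u\in\Gamma}F(v_b^u)=(|\Gamma|-1)\sum_{u\in\Gamma}F(v^u)$, and \eqref{key}
follows.

The sum in \eqref{key} has two properties that we will use again.
\begin{itemize}
\item[(a)] A gap $\Gamma$ contributes $|\Gamma|^2$ terms, each with coefficient
$1/|\Gamma|$. So the squares of all the coefficients add up to $\ell$.
\item[(b)] As $i$ and $v$ vary, each term $F(x)$ occurs at most $\ell$ times. Each
term $F(z^u)-\bar F(z)$ occurs at most twice, since $i$ must border the gap of $z$
that contains $u$.
\end{itemize}
These properties and the Cauchy--Schwarz inequality give \eqref{small}.
\end{proof}

\begin{lemma}\label{selected}
Fix $\ell$, and let $\mathcal A$ be the event that all $\ell$ tagged cards are
selected by time $T$.
\begin{enumerate}
\item[(i)] If $F$ is harmonic and $G(x)=\E_x[F(X_T);\mathcal A]$, then
$\|G\|^2\le C_\ell\,(kn^{-2}\log n)^\ell\,\|F\|^2$.
\item[(ii)] For all $x,y\in\Omega$ we have
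$\P_x(X_T=y,\ \mathcal A)\le\ell!/n^\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By conditioning, we may assume that the schedule is deterministic.

(i) For a set $A$ of letters, let
\[
G_s^A(x)=\E\bigl[F(X_T);\text{ every letter of $A$ is selected in }(s,T]
\,\big|\,X_s=x\bigr].
\]
For each fixed sequence of moves, the event depends only on the starting positions
of the letters in $A$. So $G^A_s$ is harmonic in every $i\notin A$. The function
$G^A_{s-1}$ equals $\overline{G^A_s}$ where step $s$ selects a blank, and
$R_iG_s^{A\setminus\{i\}}$ where it selects $i$. Define $\gamma$ by
$(1+\gamma)\ell/n=1/\log n$, and put $\Sigma_s=\sum_A\gamma^{|A|}\|G_s^A\|^2$. By
\eqref{split} and \eqref{small},
\[
\Sigma_{s-1}=\sum_A\gamma^{|A|}\Bigl(\|\overline{G^A_s}\|^2
+(1+\gamma)\sum_{i\notin A}\|R_iG^A_s\|^2\Bigr)
\le\Bigl(1-\frac\ell n+\frac{\ell}{n\log n}\Bigr)\Sigma_s .
\]
Since $\Sigma_T=\|F\|^2$ and $\Sigma_0\ge\gamma^\ell\|G\|^2$, this proves (i).

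(ii) We use induction on $\ell$, for all schedules and all $T$ at once. Condition on
the process up to the first removal of a tagged card, say $i$. Once we know the gap
in which $i$ lands, the positions of the other letters are determined. Given also
the later moves, at most one slot of that gap leads $i$ to $y_i$. So each of the
$\ell$ gaps contributes at most $\frac1n\cdot(\ell-1)!/n^{\ell-1}$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{lower}]
Take $I$ and $\xi$ from Lemma \ref{barrier}, and fix an integer $a\in[-n,n]$. For
integers $p$ put
\[
I_p=\{i\in I:\ p\Delta\le\xi(i)+a<(p+1)\Delta\},\qquad
J_p=[n]\cap[(p-1)\Delta,(p+2)\Delta).
\]
For $i\in I_p$ let
\[
Y_i=\1(\sigma_T^{-1}(i)\in J_p)-\1(\sigma_T^{-1}(i+m)\in J_p).
\]
Define $Y_i'$ in the same way, but count a card only if it has been selected. Put
$Y=\sum_iY_i$ and $Y'=\sum_iY'_i$. We claim that for each even $q$,
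\begin{equation}\label{moment}
\E (Y')^q\le C_q(\Delta+k\log n)^{q/2}.
\end{equation}

Let $M=\sum Y'_{i_1}\cdots Y'_{i_q}$, summed over distinct $i_1,\dots,i_q$, and let
$Q=\sum_i(Y_i')^2$. Since $Y_i'\in\{0,\pm1\}$, every odd power sum of these
variables is $Y'$ and every even one is $Q$. By Newton's identities, $M-(Y')^q$ is
a linear combination of terms $(Y')^jQ^{j'}$ with $j<q$ and $j+2j'\le q$. Young's
inequality then gives
\begin{equation}\label{newton}
(Y')^q\le2M+C_q(1+Q)^{q/2}.
\end{equation}
At most $3n\Delta$ pairs of initial and final positions can contribute to $Q$. By
Lemma \ref{selected}(ii), the $j$th factorial moment of $Q$ is at most
$j!(3\Delta)^j$. Hence $\E(1+Q)^{q/2}\le C_q\Delta^{q/2}$.

Now consider the part of $M$ with $i_1\in I_{p_1},\dots,i_q\in I_{p_q}$. Tag $q$
cards, and let $F$ be the sum of $F_{x,x'}$ over these tuples
$x=(i_1,\dots,i_q)$, where $x'=(i_1+m,\dots,i_q+m)$. The summands have disjoint
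supports, so $\|F\|^2\le\prod_j2|I_{p_j}|$. The expectation of this part of $M$ is
the sum of the function $G$ of Lemma \ref{selected}(i) over the configurations in
$J_{p_1}\times\dots\times J_{p_q}$. By Cauchy--Schwarz,
\[
|\E M|\le C_q\Bigl(\frac{k\log n}{n^2}\Bigr)^{q/2}
\Bigl(\sum_p\sqrt{|I_p||J_p|}\Bigr)^q\le C'_q(k\log n)^{q/2},
\]
because $\sum|I_p|\le n$ and $\sum|J_p|\le3n$. This proves \eqref{moment}.

The bound \eqref{moment} also holds for $Y$ when $\sigma_T$ is replaced by a uniform
permutation. In that case the analogue of $M$ has mean zero, since exchanging the
cards in positions $i$ and $i+m$ changes the sign of $Y_i$ alone. Moreover, any $j$
pairs of initial and final positions occur together with probability $O(n^{-j})$.

Let $y=km/(4n)$. By the choice of $c$, the ratio $y^2/(\Delta+k\log n)$ is at least
a positive power of $n$. Take $q$ large, and apply Markov's inequality and a union
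bound over $a$. With probability tending to $1$, the shuffle has $|Y'|<y$ for all
$a$, and a uniform permutation has $|Y|<y$ for all $a$.

Name the cards by their final positions. Undoing the steps one by one shows that the
selected cards are then independent and uniform. So the number $N$ of unselected
cards that end in $I$ has mean $m(1-1/n)^T\sim4y$, and its variance is at most its
mean. Thus $N\ge3y$ with probability tending to $1$.

Finally take the shift $a$ given by Lemma \ref{barrier}, and let $i\in I_p$. An
unselected card that ends at $i$ started in $J_p$. One that ends at $i+m$ started at
or beyond $\xi(i)+a+2\Delta$, and so outside $J_p$. For this $a$ we get
$Y=Y'+N\ge2y$. Hence the event that $Y\ge y$ for some $a$ has probability tending to
$1$ for the shuffle and to $0$ for a uniform permutation.
\end{proof}

\section{Upper bound}\label{secupper}

As in Diaconis and Shahshahani \cite{DS}, we group the irreducible representations
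$\lambda$ of $S_n$ by the length of the first row. Writing $d_\lambda$ for the
dimension, the Plancherel formula gives
\[
\chi^2(T)=\sum_{\ell=1}^{n-1}\chi^2_\ell(T),\qquad
\chi^2_\ell(T)=\sum_{\lambda_1=n-\ell}d_\lambda\|\hat\mu_T(\lambda)\|_\HS^2 .
\]
We call $\ell$ the \emph{level}. Put
\[
\ell_0=\lfloor n/(\log n)^{1/4}\rfloor,\qquad \eta=1/\log\log n .
\]
We keep the notation of Section \ref{words}. The rest of the notation of Section
\ref{seclower} is no longer in force.

\subsection{Reduction to harmonic functions}

We first dispose of the high levels. The counting step below plays the role that
the Catalan bound of \cite{P} plays for the scan by label.

\begin{lemma}\label{high}
If $T\ge\frac34n\log n$, then $\sum_{\ell>\ell_0}\chi_\ell^2(T)\to0$, uniformly over
deterministic schedules.
\end{lemma}

\begin{proof}
We prove two bounds:
\begin{equation}\label{twobounds}
\chi_\ell^2(t+1)\le(1-\ell/n)\,\chi_\ell^2(t),\qquad
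\chi^2(\lfloor\tfrac23n\log n\rfloor)\le\exp(Cn\sqrt{\log n}).
\end{equation}
They imply the lemma, since $\ell_0\log n\gg n\sqrt{\log n}$.

For the first, realize a uniform deck as the order of independent uniform variables
$U_1,\dots,U_n$, one for each card. Let $G$ be a function of the deck that lies in an
isotypic component of level $\ell$. By Young's rule, $G$ is orthogonal to every
function of the positions of $\ell-1$ cards. Given the deck, the conditional
expectation of a function of $\ell-1$ of the $U_j$ depends only on the positions of
those cards. So the Efron--Stein decomposition \cite{ES} of $G$ has only terms of
degree at least $\ell$, and
\[
\frac1n\sum_j\E\bigl[\E(G\mid U_{j'},\,j'\ne j)^2\bigr]\le(1-\ell/n)\,\E G^2 .
\]
The left side can only decrease if we condition just on the relative order of the
cards other than $j$, and it then equals $\E(K_rG)^2$. So the squared operator norm of
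a step at level $\ell$ is at most $1-\ell/n$.

For the second bound, consider a window of $\tau\ge n$ steps, a starting deck and a
target deck $\pi$. We claim that
\begin{equation}\label{window}
\P(\text{the window ends at $\pi$, and exactly $a$ distinct cards are selected})
\le16^\tau n^{-a}.
\end{equation}
Fix a set $E$ of $a$ steps, and \emph{freeze} each card moved at a step in $E$. Call a
run \emph{consistent} as long as no frozen card has been selected again and the frozen
cards are ordered as in $\pi$. The frozen cards divide both the current deck and $\pi$
into gaps. Let $b_j$ and $m_j$ be the numbers of unfrozen cards in the $j$th gap of
these two decks. Put $V=\prod_j\binom{b_j+m_j}{m_j}$ for a consistent run, and $V=0$
otherwise. Initially $V\le4^n$, and removing a card does not increase $V$.

An insertion at a step outside $E$ multiplies $V$ on average by
$\sum_j\frac{b_j+1}n\cdot\frac{b_j+m_j+1}{b_j+1}\le2$. At a step in $E$, suppose the card
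is the $p$th of the $m$ cards in its gap of $\pi$, and that this gap now holds $b$ cards.
The card must land in this gap, and
\[
\sum_{i=0}^b\binom{i+p-1}{p-1}\binom{b-i+m-p}{m-p}=\binom{b+m}m .
\]
So the average factor is $1/n$. The run is therefore consistent at the end with
probability at most $4^n2^\tau n^{-a}$. A run counted in \eqref{window} is consistent when
$E$ is its set of last selection times. There are at most $2^\tau$ sets $E$, so
\eqref{window} follows.

Let $\nu_j$ be the law of the permutation made by a window, restricted to the event that
exactly $j$ cards are unselected. Named by final position, the selected cards are
independent and uniform. Hence $\nu_j$ has mass at most $2^ne^{-j\tau/n}$. By
\eqref{window}, $n!\|\nu_j\|^2\le16^\tau n^j$. Take
$p=\lceil\frac12\sqrt{\log n}\,\rceil+1$ windows of length
$\tau=n\lceil\sqrt{\log n}\,\rceil$, and expand the convolution of their laws. In each
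term, use the $L^2$ bound for a window with the smallest $j$, and the mass bound for the
others. This gives
\[
\sqrt{n!}\,\|\mu_{p\tau}\|\le(n+1)^p\,4^\tau2^{np}\max_jn^{j/2}e^{-j(p-1)\tau/n}
\le\exp(Cn\sqrt{\log n}).
\]
Since $p\tau\sim\frac12n\log n$, the second bound in \eqref{twobounds} follows.
\end{proof}

For the other levels it is enough to follow the functions $F_{x,x'}$.

\begin{lemma}\label{frame}
Let $\ell\le n/2$, and let $(x,x')$ be a uniform pair of configurations using $2\ell$
distinct positions. For every deterministic schedule,
\[
\chi_\ell^2(T)\le\frac{n^{2\ell}}{\ell!}\,\E\|K_{r_1}\cdots K_{r_T}F_{x,x'}\|^2 .
\]
\end{lemma}

\begin{proof}
Let $K$ be the restriction of $K_{r_1}\cdots K_{r_T}$ to the harmonic functions. Let
$\lambda$ have level $\ell$, and let $\bar\lambda$ be $\lambda$ without its first row. By
Young's rule, $\lambda$ occurs $d_{\bar\lambda}$ times in $\R^\Omega$, and does not occur
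when only $\ell-1$ cards are tagged. So all its copies consist of harmonic functions.
Counting standard tableaux gives $d_\lambda\le\binom n\ell d_{\bar\lambda}$. Hence
$\chi^2_\ell(T)\le\binom n\ell\|K\|_\HS^2$. It remains to show that every harmonic $G$
satisfies
\begin{equation}\label{framebound}
\E\Bigl(\sum_yG(y)F_{x,x'}(y)\Bigr)^2\ge\|G\|^2/|\Omega| .
\end{equation}
Indeed, applying this to the images under $K^*$ of an orthonormal basis gives
$\|K\|^2_\HS\le|\Omega|\,\E\|KF_{x,x'}\|^2$.

For a set $J$ of letters, let $x^J$ agree with $x'$ on $J$ and with $x$ elsewhere. By
symmetry, the left side of \eqref{framebound} is
$2^\ell\sum_J(-1)^{|J|}\E[G(x)G(x^J)]$. The term $J=\emptyset$ of this sum is
$\|G\|^2/|\Omega|$, so it suffices to show that all terms are nonnegative. Fix $x$, and let
$X=\{x_j:j\in J\}$. Up to a positive constant, $\E[G(x^J)\mid x]$ is
\[
\sum_{y:\ y=x\text{ off }J}G(y)\prod_{j\in J}\bigl(1-\1(y_j\in X)\bigr)
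=(-1)^{|J|}\sum_\pi G(\pi x),
\]
where $\pi$ ranges over the permutations of the letters in $J$. To see the equality, expand
the product. Any term that omits an indicator vanishes because $G$ is harmonic. The operator
$G\mapsto\sum_\pi G(\pi\,\cdot)$ is a positive multiple of an orthogonal projection, and
this completes the proof.
\end{proof}

\subsection{Weights}

Unweighted estimates such as \eqref{small} do not see the schedule. To bring it in, we
compare $F$ with a positive weight $w$. The weight moves with the tagged cards and is
penalized whenever one of them is selected. Put
\[
S_iw(v)=\frac1n\sum_\Gamma\frac1{|\Gamma|}
\Bigl[\sum_{u\in\Gamma}w(v^u)+\sum_{b\in\Gamma}\bar w(v_b)\Bigr],
\]
and define $\tilde K_r$ in the same way as $K_r$, with $\eta S_i$ in place of $R_i$.

\begin{lemma}\label{weighted}
Fix $0<\epsilon<\frac12$. Let $\theta=1-\epsilon$ and
$\cN(F,w)=\sum_xF(x)^2/w(x)^\theta$. For large $n$, all $\ell\le\ell_0$, all harmonic
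$F$, all $w>0$ and all $r$,
\[
\cN(K_rF,\tilde K_rw)\le(1-\theta\ell/n)\,\cN(F,w).
\]
\end{lemma}

\begin{proof}
Put
\[
\cE_w=\frac1n\sum_{z,u}\frac{(F(z^u)-\bar F(z))^2}{(w(z^u)+\bar w(z))^\theta}.
\]
The second derivative of $(a,\omega)\mapsto a^2/\omega^\theta$ in the direction
$(\dot a,\dot\omega)$ is, with $y=a\dot\omega/\omega$,
\[
\omega^{-\theta}\bigl(2\dot a^2-4\theta\dot ay+\theta(1+\theta)y^2\bigr)
\ge2\,\frac{1-\theta}{1+\theta}\,\omega^{-\theta}\dot a^2
\ge\epsilon\,\omega^{-\theta}\dot a^2 .
\]
Apply Taylor's theorem at $(\bar F(z),\bar w(z))$, average over $u$, and sum over $z$. This
gives
\begin{equation}\label{blankpart}
\sum_z\frac{\bar F(z)^2}{\bar w(z)^\theta}
\le\Bigl(1-\frac\ell n\Bigr)\cN(F,w)-\frac\epsilon2\,\cE_w .
\end{equation}

Write the right side of \eqref{key} as $\sum_jc_ja_j$, where the $c_j$ are the coefficients
$1/|\Gamma|$. Attach the weight $\omega_j=w(v^u)$ to a term $a_j=F(v^u)$, and the weight
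$\omega_j=w(v_b^u)+\bar w(v_b)$ to a term $a_j=F(v_b^u)-\bar F(v_b)$. The count in the proof
of Lemma \ref{identity} shows that $\sum_jc_j^2\omega_j=nS_iw(v)$, and $\sum_jc_j^2=\ell$ by
property (a). By the Cauchy--Schwarz and H\"older inequalities,
\[
n^2R_iF(v)^2\le\sum_jc_j^2\omega_j^\theta\,\sum_j\frac{a_j^2}{\omega_j^\theta}
\le\ell^{\epsilon}\,(nS_iw(v))^\theta\sum_j\frac{a_j^2}{\omega_j^\theta}.
\]
Let $\delta=\eta^{-\theta}(\ell/n)^\epsilon$. Property (b) now gives
\[
\sum_{i,v}\frac{R_iF(v)^2}{(\eta S_iw(v))^\theta}
\le\delta\Bigl(\frac\ell n\,\cN(F,w)+2\cE_w\Bigr).
\]
For large $n$ we have $\delta\le\epsilon/4$ for all $\ell\le\ell_0$. Adding \eqref{blankpart}
proves the lemma.
\end{proof}

Let $g_0,\dots,g_\ell$ be the numbers of slots in the gaps of $x\in\Omega$. They add up to
$n+1$. We measure how crowded the letters are by
\[
h(x)=\frac{n+1}{g_0g_1\cdots g_\ell}=\sum_{j=0}^\ell\prod_{j'\ne j}\frac1{g_{j'}} .
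\]
Write $\av{\cdot}$ for the average over $\Omega$. Summing over the order of the letters and
over the gap sizes, we get
\begin{equation}\label{havg}
\av h\le\frac{\ell!\,(\ell+1)(1+\log n)^\ell}{|\Omega|}
\le\ell!\,\Bigl(\frac{C\log n}{n}\Bigr)^\ell .
\end{equation}

\begin{lemma}\label{mass}
Suppose that the schedule has selection rate at least $\beta$, or that it is cyclic and
$\beta=\log2$. Fix $\epsilon>0$. Let $\ell\le\ell_0$ and $0\le s\le T\le2n\log n$, and put
$\tau=(T-s)/n$ and $W_s=\E[\tilde K_{r_{s+1}}\cdots\tilde K_{r_T}1]$. For large $n$,
\[
\av{W_s}\le(n^\epsilon e^{-\tau})^\ell,\qquad
\av{hW_s}\le\ell!\,(n^{\epsilon-1}e^{-\beta\tau})^\ell .
\]
\end{lemma}

\begin{proof}
For $w\ge0$ and each $i$,
\begin{equation}\label{source}
\sum_v\Bigl[\sum_uw(v^u)+\sum_b\bar w(v_b)\Bigr]\le2\sum_xw(x).
\end{equation}
Hence $\av{\tilde K_rw}\le(1-(1-2\eta)\ell/n)\av w$, which gives the first bound. We prove
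the second separately in the two cases.

\smallskip\emph{Selection rate at least $\beta$.}
Consider the following modified chain. When a letter $i$ is selected and leaves the word $v$,
the chain moves with equal probabilities to $v^u$ or to $v_b^u$, where $u$ and $b$ are
independent and uniform. Then $\eta S_i$ is at most $2\eta$ times this transition. So
$W_s(x)\le\E_x(2\eta)^N$, where $N$ counts the selections of letters in $(s,T]$ by the
modified chain. In both moves the other letters simply see a card inserted in a uniform slot.
Thus any set $B$ of letters moves as in the true shuffle until one of its members is selected.

Fix $b<\beta$, and take $L$ from \eqref{rate}. Consider a block of $Ln$ steps, and sum over
the set $B$ of letters not selected in it. From any starting state, the block contributes a
factor of at most
\[
\sum_B(2\eta)^{\ell-|B|}e^{-bL|B|}=(e^{-bL}+2\eta)^\ell .
\]
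Hence $W_s\le(e^{-bL}+2\eta)^{\ell\lfloor\tau/L\rfloor}$. Now take $b$ close to $\beta$ and
use \eqref{havg}.

\smallskip\emph{The cyclic schedule.}
We modify $h$ by counting twice the slots to the left of the pointer. Let
$\Psi_t(j)=j+\min(j,t)$ for $0\le t<n$, and let $\Psi_n(j)=2j$. Suppose the letters of $x$
occupy the positions $p_1<\dots<p_\ell$, and set $p_0=0$ and $p_{\ell+1}=n+1$. Put
\[
G_j=\Psi_t(p_{j+1})-\Psi_t(p_j),\qquad
h_t(x)=\frac{\Psi_t(n+1)}{G_0\cdots G_\ell}=\sum_{j}\prod_{j'\ne j}\frac1{G_{j'}} .
\]
Then $h_0=h$, $h_n=2^{-\ell}h$, and $2^{-\ell}h\le h_t\le h$. We claim that for
$1\le t\le n$ and $w\ge0$,
\begin{equation}\label{super}
\av{h_{t-1}\tilde K_tw}\le(1+8\eta\ell/n)\,\av{h_tw}.
\end{equation}
Iterating this, and gaining a factor $2^{-\ell}$ at each change of round, we get
$\av{hW_s}\le(4e^{8\eta\tau}2^{-\tau})^\ell\av h$. By \eqref{havg}, that is enough.

To prove \eqref{super}, let $x^{u\to t}$ be the word obtained from $x$ by moving a blank from
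position $u$ to position $t$. Then $p_j$ becomes $p_j''=p_j'+\1(t\le p_j')$, where
$p_j'=p_j-\1(u<p_j)$. Checking the cases $p_j'<t$ and $p_j'\ge t$, we find that
\[
\Psi_{t-1}(p_j'')=\Psi_t(p_j'),\qquad 0\le j\le\ell+1 .
\]
The increments of $\Psi_t$ are non-increasing. So on passing from $(x,t)$ to
$(x^{u\to t},t-1)$, no $G_j$ decreases except for the gap that contains $u$. That gap loses the
smallest of its $g_j$ increments, so $1/G_j$ grows by a factor of at most
$1+1/(g_j-1)\le2$. The gap has $g_j-1$ blanks, and each product in $h_t$ involves only $\ell$
gaps. Therefore
\[
\sum_{u\text{ blank}}h_{t-1}(x^{u\to t})\le\bigl((n-\ell)+\ell\bigr)h_t(x)=nh_t(x).
\]
This shows that the words with a blank in position $t$ contribute at most $\av{h_tw}$ to the
left side of \eqref{super}.

The other words have the form $y=v^t$. The term of a gap $\Gamma$ in $S_iw(v)$ involves the
values of $w$ at words $x=v^u$ with $u\in\Gamma$, and at words $x=v_b^u$ with $b\in\Gamma$ and
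$u$ arbitrary. For such an $x$, let $x^-$ and $y^-$ be $x$ and $y$ with $i$ replaced by a
blank, and define $h_t$ for these words by the same formula. Then $y^-=(x^-)^{u\to t}$.
Adding a letter that splits a weighted gap into $G'$ and $G''$ multiplies $h_t$ by
$1/G'+1/G''$, which lies between $4/(G'+G'')$ and $2$. For the letter $i$ in $x$ we have
$G'+G''\le2(|\Gamma|+1)\le4|\Gamma|$. Hence
\[
h_{t-1}(y)\le2h_{t-1}(y^-)\le4h_t(x^-)\le4|\Gamma|\,h_t(x).
\]
The factor $|\Gamma|$ cancels the factor $1/|\Gamma|$ in $S_i$. By \eqref{source} applied to
$h_tw$, these words contribute at most $(8\eta\ell/n)\av{h_tw}$. This proves \eqref{super}.
\end{proof}

\subsection{Smoothing}

In one round a gap of size $g$ fluctuates by about $\sqrt g$. The next lemma turns this into
an inequality of Nash type. The commutation relation in its proof is a standard device, and
relations of this kind also underlie \cite{DiS}.

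\begin{lemma}\label{nash}
Fix $A>0$, and let $\kappa=A\ell/n$. For large $n$, all $\ell\le\ell_0$, all $F$ and all $r$,
\[
\|K_rF\|^2\le(1-\kappa)\|F\|^2
+2\kappa e^{8A\ell}\Bigl(\sum_x|F(x)|\,h(x)^{1/4}\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
By Jensen's inequality, $\sum_i\|R_iF\|^2\le(\ell/n)\|F\|^2$. So \eqref{split} gives
$\|K_rF\|^2\le\|F\|^2-\cE(F)$, and it is enough to prove that
\begin{equation}\label{nashineq}
\|F\|^2\le\kappa^{-1}\cE(F)+2e^{8A\ell}\Bigl(\sum_x|F(x)|\,h(x)^{1/4}\Bigr)^2 .
\end{equation}

Consider words of any length that contain all $\ell$ letters, and let
$UF(z)=\sum_uF(z^u)$. Fix the order of the letters, and describe a word by the vector $b$ of
the numbers of blanks in its gaps. Then
\[
UF(b)=\sum_j(b_j+1)F(b+e_j),\qquad U^*F(b)=\sum_jb_jF(b-e_j).
\]
On words of length $p$ it follows that $UU^*-U^*U=\sum_j(2b_j+1)=2p-\ell+1$. So if
$U^*UF=(p(p-\ell)-\zeta)F$ on words of length $p$, then $UF$ satisfies the same equation with
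$p-1$ in place of $p$. For $p=n$, \eqref{split} shows that such an $F$ has
$\cE(F)=\zeta n^{-2}\|F\|^2$.

Let $N=n-\ell$ and $q=\lfloor N/2\rfloor$. On functions on $\Omega$, define the positive
semidefinite operator
\[
M=(U^*)^qU^q\Big/\prod_{i<q}(n-i)(N-i).
\]
On the eigenspace with parameter $\zeta$, it acts as multiplication by
$\prod_{i<q}\bigl(1-\frac{\zeta}{(n-i)(N-i)}\bigr)$. If $\zeta\le\kappa n^2$, this is at least
$(1-8\kappa)^{n/2}\ge e^{-8A\ell}$. Splitting $F$ into eigenfunctions, we get
\[
\|F\|^2\le\kappa^{-1}\cE(F)+e^{8A\ell}\sum_{x,y}F(x)M(x,y)F(y).
\]
Since $|M(x,y)|^2\le M(x,x)M(y,y)$, it remains to show that $M(x,x)\le2h(x)^{1/2}$.

Let $\nu$ be the law of the word obtained from $x$ by deleting $q$ uniformly chosen blanks.
Then $M(x,x)\le\|\nu\|^2\le\max\nu$. The law $\nu$ is multivariate hypergeometric. The standard
bounds $\binom{g-1}{j}\le2^{g-1}/\sqrt g$ and $\binom Nq\ge2^N/(2\sqrt N)$ give
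$\max\nu\le2\sqrt N\prod_jg_j^{-1/2}\le2h(x)^{1/2}$. This proves \eqref{nashineq}.
\end{proof}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of Theorem \ref{general}, and of Theorem \ref{upper} for the cyclic
schedule]
We may assume that $3/(3+\beta)<c<2$. Let $T=\lfloor cn\log n\rfloor$. By Lemma \ref{high} we
need only consider $\ell\le\ell_0$. Fix a small $\epsilon>0$, and let $\theta=1-\epsilon$.
Below, $C$ denotes absolute constants, and all bounds hold for large $n$ uniformly in $\ell$.

Choose $(x,x')$ as in Lemma \ref{frame}, independently of the schedule. Define
\[
F_T=F_{x,x'},\qquad w_T=|F_T|+1/|\Omega|,\qquad
F_{s-1}=K_{r_s}F_s,\qquad w_{s-1}=\tilde K_{r_s}w_s .
\]
The function $|F_T|$ is the indicator of $2^\ell$ configurations, each uniformly distributed.
So $\cN(F_T,w_T)\le2^\ell$ and $\E w_s\le3^\ell W_s/|\Omega|$. Let
$Z_s=\sum_y|F_s(y)|h(y)^{1/4}$ and $\tau=(T-s)/n$. By Cauchy--Schwarz and Lemma \ref{weighted},
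\[
Z_s^2\le\cN(F_s,w_s)\sum_yw_s(y)^\theta h(y)^{1/2}
\le2^\ell e^{-\theta\ell\tau}\sum_yw_s(y)^\theta h(y)^{1/2}.
\]
Take expectations, and apply the Jensen and Cauchy--Schwarz inequalities. This gives
\[
\E Z_s^2\le6^\ell e^{-\theta\ell\tau}|\Omega|^\epsilon\av{W_s^\theta h^{1/2}}
\le6^\ell e^{-\theta\ell\tau}n^{\epsilon\ell}\av{hW_s}^{1/2}\av{W_s}^{1/2-\epsilon}.
\]
Let $s_0=\lfloor\epsilon n\log n\rfloor$. For $s\le s_0$, Lemma \ref{mass} now gives
\begin{equation}\label{zbound}
\E Z_s^2\le\sqrt{\ell!}\,\bigl(n^{-1/2-(3+\beta)c/2+C\epsilon}\bigr)^\ell .
\end{equation}

Apply Lemma \ref{nash} with $A=6/\epsilon$ to the steps $s_0,s_0-1,\dots,1$. Since
$\|F_{s_0}\|^2\le2^\ell$, we get
\[
\E\|F_0\|^2\le2^\ell e^{-A\ell s_0/n}+2e^{8A\ell}\max_{s\le s_0}\E Z_s^2 .
\]
The first term is at most $n^{-5\ell}$, and $2e^{8A}\le n^\epsilon$. So $\E\|F_0\|^2$ also
satisfies the bound \eqref{zbound}, with a larger $C$. By Lemma \ref{frame},
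\[
\E\chi_\ell^2(T)\le\bigl(n^{(3-(3+\beta)c)/2+C\epsilon}\bigr)^\ell .
\]
The exponent is negative when $\epsilon$ is small. Hence the sum over $1\le\ell\le\ell_0$ tends
to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper} for smooth periodic schedules]
By Theorem \ref{general}, it is enough to show that the selection rate is at least
$\beta=\beta(f)$. Fix $\epsilon>0$. By compactness there is $\delta>0$ such that every solution
of \eqref{ode} with $|x(1)-x(0)|\le\delta$ satisfies
$\int_0^1f(s,x(s))\,ds\ge\beta-\epsilon/2$. For any solution the sequence $x(0),x(1),\dots$ is
monotone, so at most $1/\delta$ of its increments exceed $\delta$ in size. We can therefore
choose an integer $L\ge1/\epsilon$ such that the integral of $f$ along any solution, over any
time interval of length $L$, is at least $(\beta-\epsilon)L$.

Until it is selected, a card in position $j$ moves at step $t$ to $j'+\1(u_t\le j')$, where
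$j'=j-\1(r_t\le j)$. At time $s$ start a marker at every position, and let the markers follow
this rule for $Ln$ steps. The drift of a marker is $j/n-H(t/n,j/n)+O(1/n)$. By the
Azuma--Hoeffding and Gronwall inequalities, for each $\delta'>0$ there is $\gamma>0$ with the
following property. Except with probability $e^{-\gamma n}$, every marker stays within
$\delta'n$ of $nx(t/n)$, where $x$ is the solution of \eqref{ode} with the same starting point.

Let $x_j$, for $j\in B$, be the solutions corresponding to a set $B$ of positions. Suppose that
before step $t$ the markers have stayed this close, and no card from $B$ has been selected.
These cards then occupy distinct positions, given by their markers. If $\delta'$ is small, one
of them is selected at step $t$ with conditional probability at least
$\frac1n\sum_{j\in B}\bigl(f(t/n,x_j(t/n))-\epsilon\bigr)$. So the probability in \eqref{rate}
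is at most
\[
e^{-(\beta-3\epsilon)L|B|}+e^{-\gamma n}.
\]
For $1\le|B|\le\gamma n/L$ this is at most $e^{-(\beta-4\epsilon)L|B|}$, as required.
\end{proof}

\end{document}
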